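\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Cow}{C_{\text{ow}}}
\newcommand{\prob}{\text{Pr}}
\begin{document}

\title{Secret Key Capacity of Gaussian Sources: The Exact Regime in Which One-Way Communication Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The secret key capacity of three jointly Gaussian variables, under unlimited two-way public discussion, is determined on a full-dimensional set of covariances. One-way communication is shown to achieve the capacity if and only if the product of the three correlation coefficients is at least the square of the weakest one. The capacity is also found on an open set of binary sources, and one-way communication is shown to be strictly suboptimal in every nondegenerate instance of Maurer's satellite scenario.
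\end{abstract}

%-------------------------------------------------------------------------
\section{Introduction}
Two parties with correlated observations can agree on a secret key by talking in public, even if an eavesdropper has a correlated observation of her own. In the simplest protocol only one party speaks. Can a dialogue produce a longer key? For which sources is it unnecessary? We answer both questions completely for jointly Gaussian triples, and we find the secret key capacity whenever the dialogue is unnecessary.

The problem was posed by Maurer \cite{Maurer} and by Ahlswede and Csisz\'ar \cite{AC}. The one-way capacity is known for finite sources \cite{AC} and for Gaussian sources \cite{WO}. The two-way capacity is known if the three observations form a Markov chain in some order, if the eavesdropper is independent of one party, and for further sources with special structure \cite{AC,CFH}. There are also criteria for it to vanish \cite{MW,GGK}. To our knowledge, the sources whose capacity was known and positive form a set of measure zero, both among Gaussian triples and among binary triples.

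For general sources the capacity has been open since 1993. Maurer showed that a dialogue can yield a key when the one-way capacity is zero \cite{Maurer}. Upper bounds were given in \cite{MW,RW} and improved by Gohari and Anantharam \cite{GA}, who compare the eavesdropper with an auxiliary one. Their bound is an infimum over all auxiliary eavesdroppers, and it is hard to evaluate even for binary sources \cite{AG}.

Annapureddy and Veeravalli \cite{AV} faced a similar choice of side information on the Gaussian interference channel. They asked for a genie that is \emph{useful}, so that the genie-aided problem can be solved, and \emph{smart}, so that nothing is lost at the candidate scheme. They reconciled the two demands by correlating the noise of the genie with the noise of the receiver. Their capacity result was obtained independently in \cite{SKC,MK}, and the method has been carried to discrete interference channels (see \cite{Qu} and its references). In secrecy problems, a related choice of noise correlation underlies the converse for the multi-antenna wiretap channel \cite{KW}.

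Here we use the idea of \cite{AV} to choose the auxiliary eavesdropper of \cite{GA}. A useful and smart genie exists in an explicit regime, and it gives the capacity there. Everywhere outside this regime we construct a dialogue that beats all one-way protocols, so the thresholds produced by the genie are exact. We then apply both arguments to binary sources. We do not determine the value of the capacity where a dialogue helps.

%-------------------------------------------------------------------------
\section{Source Model}
Alice, Bob and Eve observe $X^n$, $Y^n$ and $Z^n$, which consist of $n$ independent copies of a triple $(X,Y,Z)$. Alice and Bob also have independent private randomness $M_A$ and $M_B$. They take turns sending finitely many finite-valued public messages, each a function of what its sender knows. Let $F$ be the transcript. At the end they compute keys $K_A$ and $K_B$ in a finite set $\mathcal K_n$.

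A rate $R$ is achievable if some sequence of protocols has $\frac1n\log|\mathcal K_n|\to R$, $\prob[K_A\ne K_B]\to0$ and
\[
\log|\mathcal K_n|-H(K_A|F,Z^n)=o(n).
\]
The secret key capacity $C$ is the supremum of achievable rates. The one-way capacity $\Cow$ is the supremum over protocols in which only Alice speaks or only Bob speaks.

\subsection{Notation}
Logarithms are natural. We write $h$ for differential entropy, $h_b$ for the binary entropy function, and $A-B-D$ for a Markov chain. For sources with zero means and unit variances,
\[
r=\mathbf E[XY],\quad a=\mathbf E[XZ],\quad b=\mathbf E[YZ],
\]
and $m=\min\{r^2,a^2,b^2\}$. Changing the sign of a variable affects neither $m$ nor $rab$. Exchanging Alice and Bob exchanges $a$ and $b$, and preserves $C$ and $\Cow$.

%-------------------------------------------------------------------------
\section{Gaussian Sources}
Let $(X,Y,Z)$ be jointly Gaussian with a nonsingular covariance matrix $\Sigma$, normalized to zero means and unit variances.

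\begin{theorem}\label{thm:main}
If
\begin{equation}\label{cond}
rab\ \ge\ \min\{r^2,a^2,b^2\},
\end{equation}
then one-way communication achieves the secret key capacity, and
\[
C=\frac12\log\frac{1-m}{1-r^2}.
\]
\end{theorem}
\smallskip

Theorem~\ref{thm:strict} will show that \eqref{cond} is also necessary. Both proofs use the regressions
\begin{equation}\label{regr}
Y=rX+W,\qquad Z=\alpha X+\beta Y+N.
\end{equation}
Here $X,W,N$ are independent, $W$ has variance $s=1-r^2$, $N$ has variance $\sigma^2>0$, and
\begin{equation}\label{coef}
\alpha=\frac{a-rb}{s},\qquad \beta=\frac{b-ra}{s},\qquad a=\alpha+\beta r.
\end{equation}
Thus $Z=aX+N'$, where $N'=\beta W+N$ has variance $1-a^2=\beta^2s+\sigma^2$.

%-------------------------------------------------------------------------
\subsection{Existing Bounds}
The classical bounds \cite{Maurer,AC} are
\begin{align}
\Cow&\ge I(X;Y)-\min\{I(X;Y),I(X;Z),I(Y;Z)\},\label{low}\\
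C&\le\min\{I(X;Y),\,I(X;Y|Z)\}.\label{up}
\end{align}
For Gaussian sources \eqref{low} is an equality \cite{WO}, so that
\begin{equation}\label{cow}
\Cow=\frac12\log\frac{1-m}{1-r^2}.
\end{equation}
Indeed, if only Alice speaks, reliability depends only on the law of $(X,Y)$ and secrecy only on the law of $(X,Z)$. These two laws are also the marginals of a chain $X-Y-Z$ or $X-Z-Y$. For that chain, \eqref{up} gives $\max\{I(X;Y)-I(X;Z),0\}$. The case in which Bob speaks is symmetric.

Gohari and Anantharam \cite{GA} proved that, for every $J$ jointly distributed with the source,
\begin{equation}\label{ga}
C\le I(X;Y|J)+I(X,Y;J|Z).
\end{equation}
The Appendix recalls the proof, which does not need finite alphabets. A constant $J$ and $J=Z$ give \eqref{up}. Letting $J$ range over the outputs of channels with input $Z$ gives the intrinsic information bound \cite{MW}.

If $0<a^2<rab$, both terms in \eqref{up} are strictly larger than \eqref{cow}. For example, at $r=b=0.7$ and $a=0.3$ they equal $0.337$ and $0.364$, whereas Theorem~\ref{thm:main} gives $C=0.290$.

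%-------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:main}}
We think of $J$ as an observation that a genie hands to Eve in exchange for $Z$. The first term of \eqref{ga} bounds the capacity after the exchange, and the second term is the price of the exchange. We aim at the rate $I(X;Y)-I(X;Z)$, and we adapt the two notions of \cite{AV} as follows. All our genies have $I(X;J)<\infty$.

\subsubsection{Useful Genie}
We call $J$ useful if $X-Y-J$. The source $(X,Y,J)$ is then degraded, and its capacity is
\begin{equation}\label{useful}
I(X;Y|J)=I(X;Y)-I(X;J).
\end{equation}
The choice $J=Y$ is useful, but its price is far too high.

\subsubsection{Smart Genie}
We call $J$ smart if $Y-(X,Z)-J$ and $X-J-Z$. The price is then
\begin{equation}\label{smart}
I(X,Y;J|Z)=I(X;J|Z)=I(X;J)-I(X;Z),
\end{equation}
which is exactly what the one-way protocol loses in the exchange. The choice $J=Z$ is smart, but it is useful only for a degraded source.

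Substituting \eqref{useful} and \eqref{smart} in \eqref{ga} and comparing with \eqref{low}, we see that any source with a useful and smart genie has
\begin{equation}\label{tight}
C=\Cow=I(X;Y)-I(X;Z).
\end{equation}
We look for such a genie among the noisy observations of $X$ whose noise is correlated with Eve's noise $N'$:
\begin{equation}\label{genie}
J=\gamma X+N'+\eta G,
\end{equation}
where $G$ is standard Gaussian and independent of the source.

\begin{lemma}[Useful Genie]\label{lem:useful}
The genie \eqref{genie} is useful if $\gamma=\beta r$.
\end{lemma}
\begin{IEEEproof}
In this case $J=\beta Y+N+\eta G$, and $N+\eta G$ is independent of $(X,Y)$.
\end{IEEEproof}

\begin{lemma}[Smart Genie]\label{lem:smart}
The genie \eqref{genie} is smart if $\gamma\neq0$ and
\begin{equation}\label{smartcond}
a(1-a^2+\eta^2)=\gamma(1-a^2).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Since $J=Z+(\gamma-a)X+\eta G$, we have $Y-(X,Z)-J$. The variable
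\[
Z-\frac a\gamma J=N'-\frac a\gamma(N'+\eta G)
\]
is uncorrelated with $X$. By \eqref{smartcond} it is also uncorrelated with $N'+\eta G$. It is therefore independent of $(X,J)$, which gives $X-J-Z$.
\end{IEEEproof}
\smallskip

Now assume \eqref{cond}. If $m=0$, the theorem follows from $C\le I(X;Y)$ and \eqref{cow}.

If $m=a^2>0$, put $\gamma=\beta r$. By \eqref{coef}, equation \eqref{smartcond} becomes
\[
\eta^2=\frac{(1-a^2)(rab-a^2)}{a^2(1-r^2)}.
\]
This has a real solution because of \eqref{cond}, and \eqref{smartcond} then shows that $\gamma\ne0$. The genie is useful and smart, so \eqref{tight} holds. The case $m=b^2>0$ is symmetric.

If $m=r^2>0$, then $ab/r\ge1$, and degrading $Z$ as in \cite{MW} suffices. Take $J=Z+\eta G$ with $1+\eta^2=ab/r$. The covariance of $X$ and $Y$ given $J$ is $r-ab/(1+\eta^2)=0$. Both terms of \eqref{ga} vanish, so $C=0$. Theorem~\ref{thm:main} is proved.

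\begin{remark}
When $0<a^2<rab$, no genie obtained by processing $Z$ is both useful and smart. Distinct values of $Z$ give distinct conditional laws of $X$, so the chains $X-Z-J$ and $X-J-Z$ force $J$ to determine $Z$. Usefulness would then give $X-Y-Z$, that is, $a=rb$.
\end{remark}

%-------------------------------------------------------------------------
\subsection{Geometric Interpretation}
View $X,Y,Z$ as unit vectors. They are the vertices of a spherical triangle whose sides have cosines $r,a,b$. The cosine of the angle at $Y$ has the sign of $a-rb$, and similarly at the other vertices. If $rab\ge0$, we can choose signs so that $r,a,b\ge0$. Condition \eqref{cond} then says that \emph{the triangle is not acute}, and the vertex with the large angle identifies the optimal protocol.
\begin{itemize}
\item If it is $Y$, then Alice speaks and the key is made from $X$.
\item If it is $X$, then Bob speaks and the key is made from $Y$.
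\item If it is $Z$, then $C=0$.
\end{itemize}
The classical solved cases lie on the boundary of this picture. A right angle is a Markov chain, and a side of length $\pi/2$ is an independent pair.

The triangle is acute exactly when the three numbers
\begin{equation}\label{load}
\lambda_X^2=\frac{ra}{b},\qquad \lambda_Y^2=\frac{rb}{a},\qquad \lambda_Z^2=\frac{ab}{r}
\end{equation}
lie in $(0,1)$. In that case $X,Y,Z$ are independently corrupted copies of one signal, with correlations $\lambda_X,\lambda_Y,\lambda_Z$ to it. This is the Gaussian form of Maurer's satellite scenario.

%-------------------------------------------------------------------------
\subsection{Lower Bound When \eqref{cond} Fails}
Our genie ceases to exist outside \eqref{cond}. No other converse could do better.

\begin{theorem}\label{thm:strict}
If $rab<\min\{r^2,a^2,b^2\}$, then $C>\Cow$.
\end{theorem}
\smallskip

The next three lemmas hold for Gaussian sources and for finite sources with positive probabilities. Call a finite-valued sequence $U^d=(U_1,\dots,U_d)$ \emph{interactive} if $U_j$ is generated from $(X,U^{j-1})$ for odd $j$, and from $(Y,U^{j-1})$ for even $j$. Put $B_j=Y$ for odd $j$ and $B_j=X$ for even $j$. The first lemma is the lower bound of \cite{GA}. Its proof is recalled in the Appendix.

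\begin{lemma}\label{lem:ach}
For interactive $U^d$ and $0\le \ell\le d$,
\[
C\ge H(U^d|Z,U^\ell)-\sum_{j>\ell}H(U_j|B_j,U^{j-1}).
\]
For $\ell=0$, the right side equals
\begin{equation}\label{ach}
I(X;Y)-I(X;Y|U^d)-I(U^d;Z).
\end{equation}
\end{lemma}
\smallskip

We turn this into a test for the suboptimality of the rate $I(X;Y)-I(X;Z)$. Bold letters denote blocks of length $k$. Give $\mathbf X$ an arbitrary law $\mu$, generate $(\mathbf Y,\mathbf Z)$ from it by the conditional law of the source, and generate a flag $U\in\{0,1\}$ from $\mathbf Y$. Let
\[
\begin{split}
L&=\min\{I(\mathbf X;\mathbf Y|U=1),\ I(\mathbf Y;\mathbf Z|U=1)\},\\
\Delta&=\prob[U=1]\,\bigl(I(\mathbf X;\mathbf Z|U=1)-L\bigr)-I(U;\mathbf Z|\mathbf X).
\end{split}
\]

\begin{lemma}\label{lem:test}
Suppose that $\mu$ is supported on two points, or that the source and $\mu$ are Gaussian and $U\equiv1$. If $\Delta>0$, then $C>I(X;Y)-I(X;Z)$.
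\end{lemma}
\begin{IEEEproof}
First let $\mu$ be any law with $d\mu/dp\le1/\kappa$ for some $\kappa>0$, where $p$ is the source law of $\mathbf X$. We apply \eqref{ach} to the source of $k$-blocks.

Alice sets $U_1=1$ with probability $\kappa\,(d\mu/dp)(\mathbf X)$, and $U_1=0$ otherwise. Then $\prob[U_1=1]=\kappa$, and on this event $\mathbf X$ has law $\mu$. Bob sets $U_2=U$ if $U_1=1$, and $U_2=0$ otherwise. Write $T=(U_1,U_2)$. If $T\neq(1,1)$, Alice appends a finite quantization of $\mathbf X$. If $T=(1,1)$, nothing is appended when the first term attains the minimum $L$. When the second term attains it, Bob appends a finite quantization of $\mathbf Y$.

All the mutual informations involved are finite, and they converge as the quantizers are refined. In the limit, \eqref{ach} gives
\[
\begin{split}
kC\ge{}& kI(X;Y)-I(T;\mathbf Z)-\prob[T=(1,1)]\,L\\
&-\sum_{t\ne(1,1)}\prob[T=t]\,I(\mathbf X;\mathbf Z|T=t).
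\end{split}
\]
By the chain rule,
\[
I(T;\mathbf Z)+I(\mathbf X;\mathbf Z|T)=kI(X;Z)+I(T;\mathbf Z|\mathbf X).
\]
The last term is $\kappa$ times the value of $I(U;\mathbf Z|\mathbf X)$ under $\mu$. Hence
\begin{equation}\label{gain}
kC\ge kI(X;Y)-kI(X;Z)+\kappa\Delta .
\end{equation}
This settles the finite case.

For a Gaussian source we approximate $\mu$ by laws with bounded $d\mu/dp$, keeping the rule that generates $U$. Two atoms are spread over shrinking cubes, and a Gaussian $\mu$ is conditioned on growing cubes. Write the mutual informations in $\Delta$ as differences of differential entropies of $\mathbf Y$, $\mathbf Z$ and $(\mathbf Y,\mathbf Z)$. Their densities on each event $\{U=u\}$ converge pointwise and are bounded by a fixed multiple of a Gaussian density. Since $|f\log f|=O(\sqrt f)$ for bounded $f$, the entropies converge by dominated convergence. The terms conditioned on $\mathbf X=\mathbf x$ are constant when $U\equiv1$, and in general they are continuous in $\mathbf x$ by the same domination. So $\Delta$ converges, and \eqref{gain} applies to an approximation with $\Delta>0$.
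\end{IEEEproof}
\smallskip

The main construction works as follows. Alice restricts herself to two constant blocks, one of them very rare. Bob raises the flag when his block looks as if it came from the rare one. Most of these alarms are false, so he remains unsure of $\mathbf X$, while Eve can tell the two blocks apart. Reconciling $\mathbf X$ would then cost more key than it yields, and the parties skip it. Bob also raises the flag at random. This hides the false alarms from Eve and makes the flag almost free.

\begin{lemma}[Hidden Flag]\label{lem:flag}
Fix two values $x_0,x_1$ of $X$. Let $\nu_i$ and $P_i$ be the laws of $Y$ and of $Z$ given $X=x_i$, and put
\[
Q(z)=\int p(z|x_0,y)\,\nu_1(dy).
\]
Let $D_Y=D(\nu_1\|\nu_0)$ and $D_Z=D(P_1\|P_0)$. If
\begin{equation}\label{flagcond}
D(Q\|P_0)<\min\{D_Y,D_Z\},
\end{equation}
then $C>I(X;Y)-I(X;Z)$.
\end{lemma}
\begin{IEEEproof}
We identify laws with their densities or mass functions. Choose $t$ strictly between the two sides of \eqref{flagcond}. The function
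\[
\psi(\lambda)=\log\int Q^{1+\lambda}P_0^{-\lambda}
\]
has $\psi(0)=0$ and $\psi'(0)=D(Q\|P_0)$. So we can fix $\lambda\in(0,1)$ with $\psi(\lambda)<\lambda t$. By \eqref{flagcond} we have $Q\ne P_1$, so we can also fix
\[
0<\delta<\min\{\lambda t-\psi(\lambda),\ D_Z-t,\ D(P_1\|Q)\}.
\]
For large $k$ define
\[
v=e^{-k(D_Y+\delta)},\quad q=e^{-k(D_Y-t)},\quad \omega=e^{-kD_Y+k^{2/3}},
\]
\[
E=\Bigl\{\mathbf y:\ \Bigl|\log\frac{\nu_1^k(\mathbf y)}{\nu_0^k(\mathbf y)}-kD_Y\Bigr|\le k^{2/3}\Bigr\}.
\]
Chebyshev's inequality gives $\nu_1^k(E)\to1$. Let $\mathbf x_i=(x_i,\dots,x_i)$, and let $\mu$ put mass $v$ on $\mathbf x_1$ and mass $1-v$ on $\mathbf x_0$. Set $U=1$ if $\mathbf Y\in E$. Otherwise set $U=1$ with probability $q$.

Since $\nu_0^k\le\omega\nu_1^k$ on $E$, we have
\begin{equation}\label{spike}
g(\mathbf z):=\int_E p(\mathbf z|\mathbf x_0,\mathbf y)\,\nu_0^k(d\mathbf y)\le\omega\,Q^k(\mathbf z).
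\end{equation}
Moreover $\Delta\ge T_1-T_2-T_3$, where
\[
\begin{split}
T_1&=\prob[U=1]\,H(\mathbf X|\mathbf Y,U=1),\\
T_2&=\prob[U=1]\,H(\mathbf X|\mathbf Z,U=1),\\
T_3&=I(U;\mathbf Z|\mathbf X).
\end{split}
\]

\emph{Bob's uncertainty.} For $\mathbf y\in E$, the posterior probability of $\mathbf x_1$ is at most
\[
\frac{v\,\nu_1^k(\mathbf y)}{(1-v)\,\nu_0^k(\mathbf y)}\le 2e^{-k\delta+k^{2/3}}.
\]
Keeping only the event $\{\mathbf X=\mathbf x_1,\mathbf Y\in E\}$ gives
\[
T_1\ge v\,\nu_1^k(E)\,(k\delta-k^{2/3}-\log2)=(1-o(1))\,vk\delta .
\]

\emph{Eve's uncertainty.} Let $f_i$ be the unnormalized density of $\mathbf Z$ on the event $\{\mathbf X=\mathbf x_i,U=1\}$. Then
\[
\begin{split}
T_2&=\int f_1\log\Bigl(1+\frac{f_0}{f_1}\Bigr)+f_0\log\Bigl(1+\frac{f_1}{f_0}\Bigr)\\
&\le\int f_1\Bigl[1+\log\Bigl(1+\frac{f_0}{f_1}\Bigr)\Bigr].
\end{split}
\]
The last integrand increases in both $f_0$ and $f_1$. We have $f_1\le vP_1^k$, and \eqref{spike} gives $f_0\le qP_0^k+\omega Q^k$. Hence
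\[
T_2\le v\,\mathbf E\bigl[1+\log(1+e^{A}+e^{B})\bigr],
\]
where $\mathbf Z\sim P_1^k$ and
\[
A=\log\frac{qP_0^k(\mathbf Z)}{vP_1^k(\mathbf Z)},\qquad
B=\log\frac{\omega Q^k(\mathbf Z)}{vP_1^k(\mathbf Z)}.
\]
The means of $A$ and $B$ are
\[
k(t+\delta-D_Z)\quad\text{and}\quad k(\delta-D(P_1\|Q))+k^{2/3}.
\]
Both are negative for large $k$, and both variances are $O(k)$. So the positive parts $A^+$ and $B^+$ have means $O(\sqrt k)$. Since $\log(1+e^A+e^B)\le\log3+A^++B^+$, we obtain $T_2=O(v\sqrt k)$.

\emph{The cost of the flag.} The block $\mathbf x_1$ contributes at most $v\log2$ to $T_3$. Given $\mathbf X=\mathbf x_0$ and $\mathbf Z=\mathbf z$, the flag is Bernoulli with parameter $q+(1-q)\xi$, where $\xi=g(\mathbf z)/P_0^k(\mathbf z)$. Its divergence from a Bernoulli$(q)$ variable is at most $\xi^2/q$, by the $\chi^2$ bound. It is also at most $\xi\log(1/q)$, by convexity. For large $k$ we have $\log(1/q)\ge1$, so a weighted geometric mean of the two bounds is at most $\xi^{1+\lambda}q^{-\lambda}\log(1/q)$.

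A mutual information is at most the average divergence from any fixed law. Averaging over $P_0^k$ and using \eqref{spike},
\[
\begin{split}
I(U;\mathbf Z|\mathbf X=\mathbf x_0)&\le\omega^{1+\lambda}q^{-\lambda}e^{k\psi(\lambda)}\log(1/q)\\
&=e^{-k(D_Y+\lambda t-\psi(\lambda))+o(k)}=o(v).
\end{split}
\]
Thus $T_3=O(v)$.

Altogether $\Delta\ge(1-o(1))\,vk\delta>0$ for large $k$, and Lemma~\ref{lem:test} applies.
\end{IEEEproof}
\smallskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:strict}]
Since $rab<m$, none of $r,a,b$ is zero. By symmetry it suffices to treat $m=a^2$ and $m=r^2$.

\emph{Case $m=a^2$.} Here $\Cow=I(X;Y)-I(X;Z)$. The inequality $a^2>rab$ says that $a\alpha>0$. Since $\beta r=a-\alpha$, it follows that
\[
|\beta r|<|a|\qquad\text{or}\qquad|\beta r|<|\alpha|.
\]

Suppose that $|\beta r|<|a|$, and take $x_0=0$ and $x_1=1$ in Lemma~\ref{lem:flag}. The laws $P_0$, $P_1$ and $Q$ are Gaussian with variance $\beta^2s+\sigma^2$ and means $0$, $a$ and $\beta r$. Hence $D(Q\|P_0)<D_Z$. Also
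\[
D(Q\|P_0)=\frac{\beta^2r^2}{2(\beta^2s+\sigma^2)}<\frac{r^2}{2s}=D_Y.
\]
So \eqref{flagcond} holds, and $C>\Cow$.

Suppose instead that $|\beta r|<|\alpha|$. Take $k=1$, $U\equiv1$ and $\mu=\mathcal N(0,P)$ in Lemma~\ref{lem:test}. Under $\mu$, equation \eqref{regr} gives
\[
\Delta\ge h(Z|Y)-h(Z|X)=\frac12\log\frac{\sigma^2+\alpha^2\frac{sP}{s+r^2P}}{\sigma^2+\beta^2s}.
\]
This is positive for large $P$, because $\alpha^2/r^2>\beta^2$. Again $C>\Cow$.

\emph{Case $m=r^2$.} Here $\Cow=0$, and we use advantage distillation \cite{Maurer} in the two-point form of \cite{OW,GGK}. Change the sign of $Y$ if necessary, so that $r>0$ and hence $r>ab$. Put $c=r/s$. Computing the coefficient of $xy$ in the logarithm of the joint density, once from \eqref{regr} and once from $\Sigma^{-1}$, gives
\[
c-\frac{\alpha\beta}{\sigma^2}=\frac{r-ab}{\det\Sigma}>0.
\]
The infimum of $(\alpha x+\beta y)^2/(xy)$ over $x,y>0$ is $4\max\{\alpha\beta,0\}$. So there are $x,y>0$ with
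\begin{equation}\label{adv}
\frac{(\alpha x+\beta y)^2}{2\sigma^2}<2cxy .
\end{equation}

For large $\tau$, Alice announces whether $|X|\in[\tau x,\tau x+1]$, and Bob announces whether $|Y|\in[\tau y,\tau y+1]$. Let $\mathcal E$ be the event that both answers are yes, and let $V$ be the sign of $X$. Lemma~\ref{lem:ach} with $\ell=2$ gives
\[
C\ge\prob[\mathcal E]\,\bigl(H(V|Z,\mathcal E)-H(V|Y,\mathcal E)\bigr).
\]
Given $|X|$ and $|Y|$, the odds that the signs of $X$ and $Y$ differ are $e^{-2c|X||Y|}$. By Fano's inequality,
\[
H(V|Y,\mathcal E)\le e^{-2cxy\tau^2+O(\tau)}.
\]
Now tell Eve $|X|$, $|Y|$ and whether the signs agree. This information is independent of $V$. When the signs agree, she sees $Z=V(\alpha|X|+\beta|Y|)+N$. Her conditional entropy is at least her error probability, which is a Gaussian tail. Therefore
\[
H(V|Z,\mathcal E)\ge e^{-\tau^2(\alpha x+\beta y)^2/(2\sigma^2)-O(\tau)}.
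\]
By \eqref{adv}, the lower bound on $C$ is positive for large $\tau$.
\end{IEEEproof}

%-------------------------------------------------------------------------
\section{Binary Sources}
Let $X,Y,Z\in\{0,1\}$, with all eight probabilities positive. Let
\[
\theta=\frac{p_{XY}(0,0)\,p_{XY}(1,1)}{p_{XY}(0,1)\,p_{XY}(1,0)}
\]
be the odds ratio of $(X,Y)$, and let $\theta_z$ be their odds ratio given $Z=z$.

\begin{theorem}\label{thm:bin}
Suppose that $Z$ is positively correlated with $X$, and positively correlated with $Y$ given either value of $X$. If
\begin{equation}\label{odds}
\theta_0\ge\theta\quad\text{and}\quad\theta_1\ge\theta,
\end{equation}
then one-way communication achieves the secret key capacity, and $C=I(X;Y)-I(X;Z)$.
\end{theorem}
\begin{IEEEproof}
We construct a useful and smart binary genie. Let $w_x=\prob[Z=1|X=x]$, so that $w_0<w_1$. For $w\in[0,1]$ put
\[
f_x(w)=(1-w)\,p_{Y|XZ}(1|x,0)+w\,p_{Y|XZ}(1|x,1).
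\]
Each $f_x$ is strictly increasing, and $f_x(w_x)=\prob[Y=1|X=x]$. The continuous function
\[
\phi(w)=\frac{f_1(w)\,(1-f_0(w))}{(1-f_1(w))\,f_0(w)}
\]
satisfies $\phi(0)=\theta_0$ and $\phi(1)=\theta_1$. Monotonicity of $f_1$ gives $\phi(w_0)<\theta$, and monotonicity of $f_0$ gives $\phi(w_1)<\theta$. By \eqref{odds}, there are $t_0\in[0,w_0)$ and $t_1\in(w_1,1]$ with $\phi(t_0)=\phi(t_1)=\theta$.

Generate $J\in\{0,1\}$ from $X$, and then $Z$ from $J$, by
\[
\prob[J=1|X=x]=\frac{w_x-t_0}{t_1-t_0},\quad \prob[Z=1|J=j]=t_j .
\]
This reproduces the law of $(X,Z)$. Generate $Y$ from $(X,Z)$ by $p_{Y|XZ}$. The genie is smart by construction.

It remains to show that it is useful. We have $\prob[Y=1|X=x,J=j]=f_x(t_j)$, so the odds ratio of $(X,Y)$ given either value of $J$ equals $\theta$. Put $u_{xy}=\prob[J=1|X=x,Y=y]$. By Bayes' rule,
\[
\begin{split}
u_{00}u_{11}&=u_{01}u_{10},\\
(1-u_{00})(1-u_{11})&=(1-u_{01})(1-u_{10}).
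\end{split}
\]
The pairs $\{u_{00},u_{11}\}$ and $\{u_{01},u_{10}\}$ thus have the same sum and the same product, so they coincide. Since $f_0(t_0)\ne f_0(t_1)$, the variables $J$ and $Y$ are dependent given $X=0$, which means that $u_{00}\ne u_{01}$. Therefore $u_{00}=u_{10}$ and $u_{01}=u_{11}$. This is the chain $X-Y-J$, and \eqref{tight} follows.
\end{IEEEproof}
\smallskip

The Gaussian thresholds reappear for the symmetric sources
\begin{equation}\label{sym}
p(x,y,z)=\tfrac18(1+rxy+axz+byz)>0,
\end{equation}
where now $x,y,z\in\{\pm1\}$. The argument given for \eqref{cow} shows that \eqref{low} is again an equality, so
\[
\Cow=h_b\Bigl(\frac{1-\sqrt m}{2}\Bigr)-h_b\Bigl(\frac{1-|r|}{2}\Bigr).
\]

\begin{theorem}\label{thm:sym}
For a source \eqref{sym} with $rab\ge0$, we have $C=\Cow$ if and only if \eqref{cond} holds.
\end{theorem}
\begin{IEEEproof}
If $m=0$, then \eqref{cond} holds and $\Cow=I(X;Y)=C$. Otherwise we may assume that $r,a,b>0$, and that $m=a^2$ or $m=r^2$.

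Let $m=a^2$, so that $a\le r$ and $a\le b$. The covariance of $Y$ and $Z$ given $X$ is $b-ra>0$. Moreover
\[
\theta=\frac{(1+r)^2}{(1-r)^2},\qquad
\theta_z=\frac{(1+r)^2-(a+b)^2}{(1-r)^2-(b-a)^2}.
\]
Thus \eqref{odds} reads $(a+b)(1-r)\le(b-a)(1+r)$, which is $a\le rb$. In that case Theorem~\ref{thm:bin} applies.

If $a>rb$, define $\beta$ by \eqref{coef}, so that $0<\beta r<a$. Take $x_0=1$ and $x_1=-1$ in Lemma~\ref{lem:flag}. Since $\mathbf E[Z|X=1,Y=y]=a+\beta(y-r)$, the laws $P_0$, $Q$ and $P_1$ have means
\[
a\ >\ a-2\beta r\ >\ -a .
\]
Hence $D(Q\|P_0)<D_Z$. Also $D_Z\le D_Y$, because $a\le r$. So $C>\Cow$.

Now let $m=r^2$, so that $\Cow=0$. If $r\le ab$, obtain $J$ from $Z$ through a binary symmetric channel with $\mathbf E[JZ]=\sqrt{r/(ab)}$. Then $X-J-Y$, and \eqref{ga} gives $C=0$. If $r>ab$, the numbers \eqref{load} lie in $(0,1)$. The source then consists of the outputs of three independent binary symmetric channels with a common uniform input and crossover probabilities in $(0,\frac12)$. Every such source has $C>0$ \cite{Maurer,MW}.
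\end{IEEEproof}

\begin{remark}
The hypotheses of Theorem~\ref{thm:bin} hold strictly for \eqref{sym} with $r=b=\frac12$ and $a=\frac18$. The theorem therefore gives a positive capacity on a nonempty open subset of the seven-dimensional simplex of binary sources.
\end{remark}

\begin{remark}
In the binary satellite scenario with all three crossover probabilities in $(0,\frac12)$, we have $0<rab=\lambda_X^2\lambda_Y^2\lambda_Z^2<m$. By Theorem~\ref{thm:sym}, one-way communication is never optimal there, however noisy Eve's channel is.
\end{remark}

%-------------------------------------------------------------------------
\section{Conclusion}
An auxiliary eavesdropper whose noise is correlated with that of the real one can be both useful and smart. This gave the two-way secret key capacity on full-dimensional sets of Gaussian and binary sources. Interactive protocols, chiefly one built on a hidden flag, showed that the resulting Gaussian condition cannot be relaxed: one-way communication is optimal exactly when $rab\ge\min\{r^2,a^2,b^2\}$.

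The gains that we exhibit outside this regime can be very small, and the value of the capacity there remains open. So does the optimality of one-way communication for symmetric binary sources with $rab<0$.

%-------------------------------------------------------------------------
\section*{Appendix}
\emph{Proof of \eqref{ga}:}
Generate $J^n$ memorylessly from the source, independently of $(M_A,M_B)$. Then
\[
H(K_A|F,Z^n)\le H(K_A|F,J^n)+I(K_A,F;J^n|Z^n).
\]
By data processing, the last term is at most $nI(X,Y;J|Z)$. Put $A=(X^n,M_A)$ and $B=(Y^n,M_B)$. Fano's inequality gives
\[
\begin{split}
H(K_A|F,J^n)&\le I(K_A;K_B|F,J^n)+o(n)\\
&\le I(A;B|F,J^n)+o(n).
\end{split}
\]
If the message $F_j$ is a function of $(A,F^{j-1})$, then
\[
\begin{split}
I(A;B|F^j,J^n)&\le I(A,F_j;B|F^{j-1},J^n)\\
&=I(A;B|F^{j-1},J^n),
\end{split}
\]
and the same holds for Bob's messages. Hence $I(A;B|F,J^n)\le I(A;B|J^n)=nI(X;Y|J)$. Dividing by $n$ proves the bound.

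\smallskip
\emph{Proof of Lemma~\ref{lem:ach}:}
We use two standard facts about an i.i.d.\ sequence $(V_i,O_i)$ in which $V$ is finite-valued and $O$ is arbitrary.
\begin{itemize}
\item A message of any rate above $H(V|O)$ lets the holder of $O^n$ recover $V^n$ with vanishing error probability \cite{SW}. A real-valued $O$ is first quantized finely.
\item Suppose that Eve holds $O^n$ and a message of rate $R_c$. Then universal hashing of $V^n$ gives a secret key of any rate below $H(V|O)-R_c$ \cite{BBCM,TW}.
\end{itemize}
In round $j$, the speaker generates $n$ copies of $U_j$ letter by letter. They are sent in the clear if $j\le\ell$. Otherwise they are conveyed by the first fact, at a rate just above $H(U_j|B_j,U^{j-1})$. The second fact, with $V=U^d$ and $O=(Z,U^\ell)$, gives the stated rate.

For $\ell=0$, this rate equals $\sum_jI(U_j;B_j|U^{j-1})-I(U^d;Z)$. Since $U^d$ is interactive,
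\[
I(U_j;B_j|U^{j-1})=I(X;Y|U^{j-1})-I(X;Y|U^j).
\]
The sum telescopes, and \eqref{ach} follows.

\end{document}
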